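\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cs}{{\rm cs}}
\newcommand{\li}{{\rm Li}_2}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\SL}{{\rm SL}_2(\mathbb C)}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathsf n}
\newcommand{\N}{\mathsf N}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{Optimistic limits of all hyperbolic links\\ and the Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every hyperbolic link has an open diagram on which the optimistic limits of the Kashaev invariant and of the colored Jones polynomial, in the original forms of Yokota and Cho--Murakami, are both defined. The two limits agree modulo $4\pi^2$ and give the complex volume. The Hessians of the two potential functions, multiplied by explicit factors, both give the adjoint Reidemeister torsion.
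\end{abstract}

\section{Introduction}
\subsection{Preliminaries}

Kashaev's volume conjecture \cite{Ka}, as complexified in \cite{MMOTY}, predicts that a hyperbolic link $L$ satisfies
$$2\pi i\lim_{N\to\infty}\frac{\log\langle L\rangle_N}{N}\equiv i(\vol(L)+i\,\cs(L))\pmod{\pi^2}.$$
The Kashaev invariant $\langle L\rangle_N$ is a value of the $N$-th colored Jones polynomial \cite{MM}. The \emph{optimistic limit} \cite{Mu} is the value that a formal saddle point approximation gives to the left side. Replacing the quantum factorials of a state sum by dilogarithms produces a potential function $F(y_1,\dots,y_n)$. We call $\mathbf y$ a \emph{solution} if $\exp(y_a\partial F/\partial y_a)=1$ for all $a$, and we put
$$F_0=F-\sum_a\Big(y_a\frac{\partial F}{\partial y_a}\Big)\log y_a,\qquad
H_F=\Big(\frac{\partial^2F}{\partial\log y_a\,\partial\log y_b}\Big)_{a,b}.$$
The optimistic limit is the value of $F_0$ at a solution. The next term of the approximation is governed by $\det H_F$.

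From a diagram of a hyperbolic knot, cut open along one side, Yokota \cite{Yo} obtained a potential function $V(\mathbf z)$ for the Kashaev invariant. Cho and J.~Murakami \cite{CM} obtained a potential function $W(\mathbf w)$ for the colored Jones polynomial. Let $\mathcal H_1$ and $\mathcal H_2$ be their systems of equations. A solution is called essential if it avoids the singularities of the dilogarithms. The main theorem of \cite{CM} says that $V_0\equiv W_0\pmod{4\pi^2}$ at corresponding solutions, and that the geometric solution gives the complex volume. It has three hypotheses:
\begin{enumerate}
\item[(i)] the diagram satisfies five assumptions from \cite{Yo};
\item[(ii)] $\mathcal H_1$ has an essential solution;
\item[(iii)] the induced solutions of $\mathcal H_2$ are essential.
\end{enumerate}
Hypothesis (ii) is the serious one. It holds for reduced alternating diagrams, by Sakuma--Yokota \cite{SY} and Garoufalidis--Moffatt--Thurston \cite{GMT}. To our knowledge it has remained open whether every hyperbolic knot has a diagram satisfying it.

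Later work changed the potential functions, by leaving the diagram closed and removing two more points from the complement \cite{CKK,Cho1}. The closed version of $W$ always has solutions \cite{Cho2}. The closed version of $V$ has a geometric solution exactly when no crossing is \emph{pinched}, that is, when the two meridians at each crossing do not commute \cite{KKY,Mc}. Hang \cite{Ha} recently proved that every hyperbolic knot has such a diagram, as McPhail-Snyder had conjectured. In the closed versions two auxiliary vectors may be chosen generically, and as a result the solutions are never isolated. In the original $V$ and $W$ these vectors are fixed by the cut side. The geometric solution is then isolated, but it can degenerate at any side or region, and not only at a crossing.

For the next term, Ohtsuki and Takata \cite{OT} multiplied $\det H_V$ by a correction factor and proved that the product is the adjoint Reidemeister torsion for two-bridge knots. Garoufalidis and Yoon \cite{GY} identified this product, again for two-bridge knots, with the 1-loop invariant of \cite{DG}. Ming and Wu \cite{MW} have since proved that the 1-loop invariant of an ideal triangulation is the torsion. Pierson \cite{Pi} compares the determinants for alternating braids and records the problem for general diagrams as open.

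In this paper we remove all three hypotheses, pass from knots to links, and extend the agreement of $V$ and $W$ to their Hessians.

\subsection{Main result}

Throughout, $L$ is a non-split link. A \emph{parabolic representation} is an irreducible representation $\rho:\pi_1(S^3-L)\to\SL$ that sends each meridian to a matrix of trace $2$ other than the identity. The holonomy of a hyperbolic link lifts to one. We write $\vol(\rho)+i\,\cs(\rho)$ for the complex volume \cite{Zi}. We write $\tau(\rho)$ for the adjoint torsion with respect to the meridians \cite{Po}, taken to be $0$ if $\rho$ is not regular (see Section \ref{s:tor}).

An open diagram $D$ determines a plane graph $G$. We call $D$ \emph{admissible} if $G$ has the shape needed to write down $V$ and $W$; every diagram satisfying (i) is admissible. The Dehn presentation attaches to $\rho$ a matrix for each region. We call $\rho$ \emph{$D$-essential} if the lower left entries of these matrices are nonzero on the bounded regions and change across every side of $G$. The precise definitions are in Section \ref{s:diag}.

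\begin{pro}\label{p:bij}
For an admissible diagram $D$, these lower left entries give a bijection from the conjugacy classes of $D$-essential parabolic representations to the essential solutions of $\mathcal H_2$.
\end{pro}

At a vertex $x$ of $G$, with surrounding regions $j,k,l,m$ in cyclic order, put
\begin{equation}\label{e:kappa}
\Delta_x=w_jw_l-w_kw_m,\qquad \kappa_x=\frac{w_j+w_l-w_k-w_m}{\Delta_x}.
\end{equation}
We call $\mathbf w$ \emph{unpinched} if every $\kappa_x$ is nonzero. The next lemma shows that (iii) always holds. Its analogue for closed diagrams is in \cite{Cho1}.

\begin{lem}\label{l:zw}
For an admissible diagram, each essential solution $\mathbf w$ of $\mathcal H_2$ determines nonzero side parameters $\mathbf z(\mathbf w)$. The map $\mathbf w\mapsto\mathbf z(\mathbf w)$ sends the unpinched essential solutions injectively to essential solutions of $\mathcal H_1$. If $L$ is a knot, every essential solution of $\mathcal H_1$ arises in this way.
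\end{lem}

The graph $G$ has two trivalent vertices $x_I,x_J$, each shaped like a letter T. Let $z_I,z_J$ be the parameters of the stems, and $w_I,w_J$ those of the regions opposite the stems. Let $\mathcal X_4$ be the set of the other vertices. Let $t_q$ $(q\in Q)$ be the arguments of the dilogarithms in $V$. For a side $e$, let $\nu_e$ be the number of its ends that pass over minus the number that pass under.

\begin{thm}\label{t:main}
Let $D$ be an admissible diagram of $L$. Let $\mathbf w$ be an essential solution of $\mathcal H_2$, with representation $\rho$, and let $\mathbf z=\mathbf z(\mathbf w)$. Below, $R$ runs over the bounded regions of $G$.
\begin{enumerate}
\item We have $W_0(\mathbf w)\equiv i(\vol(\rho)+i\,\cs(\rho))\pmod{\pi^2}$ and
\begin{equation}\label{e:torW}
2\tau(\rho)=\pm\det H_W(\mathbf w)\cdot\frac{z_I}{z_J}\cdot\frac{w_I^2w_J^2\prod_{x\in\mathcal X_4}\Delta_x}{\prod_Rw_R^2}.
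\end{equation}
\item If $\mathbf w$ is unpinched, then $V_0(\mathbf z)\equiv W_0(\mathbf w)\pmod{4\pi^2}$ and
\begin{equation}\label{e:torV}
2\tau(\rho)=\pm\det H_V(\mathbf z)\cdot\frac{\prod_{q\in Q}(1-t_q)\prod_ez_e^{\nu_e}}{\big(\prod_Rw_R\prod_x\kappa_x\big)^2}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{t:exist}
For any finite set of parabolic representations of $L$ there is an admissible diagram $D$ for which each of them is $D$-essential and gives an unpinched solution.
\end{thm}

The word ``finite'' cannot be dropped; see Appendix \ref{a:fin}.

\begin{cor}\label{c:hyp}
Every hyperbolic link $L$ has an admissible diagram on which the complete structure gives essential solutions $\mathbf z^{(0)}$ of $\mathcal H_1$ and $\mathbf w^{(0)}$ of $\mathcal H_2$. They satisfy
$$V_0(\mathbf z^{(0)})\equiv W_0(\mathbf w^{(0)})\pmod{4\pi^2},\qquad W_0(\mathbf w^{(0)})\equiv i(\vol(L)+i\,\cs(L))\pmod{\pi^2}.$$
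Both Hessians are nondegenerate, and they give the torsion of $L$ by \eqref{e:torW} and \eqref{e:torV}.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:exist} to the holonomy, and then Lemma \ref{l:zw} and Theorem \ref{t:main}. The holonomy is regular \cite{Po}, so its torsion is nonzero.
\end{proof}

These results concern optimistic limits only, and they do not prove the volume conjecture. The diagrams of Theorem \ref{t:exist} are far from minimal and are not claimed to satisfy (i); this is why Theorem \ref{t:main} is proved without (i). Formula \eqref{e:torV} is a formula of the kind proposed in \cite{OT}, valid for every admissible diagram. Our correction factor needs no height function, and we have not compared it term by term with theirs.

Section \ref{s:diag} describes open diagrams. Section \ref{s:pot} defines and compares $V$ and $W$, and proves Lemma \ref{l:zw}. Proposition \ref{p:bij} is proved in Section \ref{s:geo}, Theorem \ref{t:main} in Section \ref{s:main}, and Theorem \ref{t:exist} in Section \ref{s:exist}. The Appendix contains two examples.

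\section{Open diagrams of the link}\label{s:diag}
\subsection{The graph $G$}

Let $D$ be a diagram of $L$ on the sphere. A \emph{side} is an arc between consecutive crossings. Choose a side that passes over at one end and under at the other, call it the \emph{cut side}, and put $\infty$ on it. From $\infty$, follow $L$ through the over end until it first passes under a crossing $x_I$. Call this arc $I$. Define $J$ and $x_J$ in the same way, with over and under exchanged. Erasing $I\cup J$ leaves a plane graph $G$; the crossings in the interior of $I$ or $J$ are not vertices of $G$. At each of $x_I$ and $x_J$, two corners merge into a \emph{flat} corner.

We call $D$ \emph{admissible} if
\begin{itemize}
\item $G$ is connected, $x_I$ and $x_J$ are distinct and trivalent, and all other vertices are four-valent;
\item each vertex has at most one corner in the unbounded region, and that corner is not flat.
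\end{itemize}
For a knot, $G$ is the image of an arc and so is connected. Under (i), the other conditions are found in Section 2 of \cite{CM}, in particular in the proof of Observation 2.1.

From now on $D$ is admissible. A side or vertex of $G$ is \emph{outer} if it touches the unbounded region, and \emph{inner} otherwise. The outer sides form a simple closed curve. By Euler's formula, $G$ has as many bounded regions as vertices. Fix a bounded region $R_1$.

At a crossing, name the four ends of sides $a,b,c,d$ in cyclic order, with $a$ and $c$ on the over-strand. Name the corners between $ab$, $bc$, $cd$, $da$ by $j,k,l,m$. There are four such labelings, one for each choice of $j$. Put $\sigma_x=1$ if the order is counterclockwise and $\sigma_x=-1$ otherwise, and put $\sigma_j=\sigma_l=\sigma_x$, $\sigma_k=\sigma_m=-\sigma_x$. At the vertices of $G$ we choose the labeling so that
\begin{itemize}
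\item an unbounded corner, if there is one, is $l$;
\item at $x_I$ we have $b\subset I$, so $j,k$ form the flat corner and $d$ is the stem;
\item at $x_J$ we have $a\subset J$, so $j,m$ form the flat corner and $c$ is the stem.
\end{itemize}

Let $Q$ be the set of corners that are bounded and not flat. A corner $q\in Q$ has a vertex $x(q)$, a region $R(q)$, an over side $o(q)$ and an under side $u(q)$. Let $\mathcal E$ be the set of inner sides and $\mathcal R$ the set of bounded regions other than $R_1$. Define
\begin{align*}
M&:\Z^{\mathcal E}\to\Z^Q,&(MZ)_q&=Z_{u(q)}-Z_{o(q)},\\
M'&:\Z^{\mathcal X_4}\oplus\Z^{\mathcal R}\to\Z^Q,&(M'(K,Y))_q&=K_{x(q)}+Y_{R(q)}.
\end{align*}
Here $Z=0$ on outer sides, $Y_{R_1}=0$, and at a trivalent vertex $K_x$ means $-Y_R$ for the region $R$ of the flat corner. Let $\sigma={\rm diag}(\sigma_q)$.

\begin{lem}\label{l:exact}
The sequences
$$0\to\Z^{\mathcal X_4\sqcup\mathcal R}\xrightarrow{M'}\Z^Q\xrightarrow{M^T\sigma}\Z^{\mathcal E}\to0,\qquad
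0\to\Z^{\mathcal E}\xrightarrow{M}\Z^Q\xrightarrow{M'^T\sigma}\Z^{\mathcal X_4\sqcup\mathcal R}\to0$$
are exact. They therefore stay exact with coefficients in $\C$ or $\C^*$.
\end{lem}

\begin{proof}
Form a cell complex with a $0$-cell for each vertex and each bounded region of $G$, an edge for each bounded corner, and a quadrilateral for each inner side. It is a deformation retract of the disc bounded by the outer sides. The edges of the two flat corners form a forest, so after contracting them the complex is still contractible. The first sequence is its cochain complex relative to $R_1$, up to signs of basis elements. The second is the transpose of the first.
\end{proof}

\subsection{The Dehn presentation}

The Dehn presentation of $\pi_1(S^3-L)$ has a generator $g_R$ for each region of $D$. One of them, $g_{R_0}$, is set equal to $1$, and each crossing gives a relation
\begin{equation}\label{e:dehn}
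g_l=g_mg_j^{-1}g_k,
\end{equation}
which does not depend on the labeling. The presentation complex is simple homotopy equivalent to the link exterior. For a side between regions $R$ and $R'$, the meridian $g_{R'}g_R^{-1}$ is unchanged when the side passes over a crossing, and $g_R^{-1}g_{R'}$ is unchanged when it passes under one.

Take $R_0$ adjacent to the cut side, and let $\mu$ be the generator of the other adjacent region. Then
\begin{equation}\label{e:IJ}
g_{R'}=\mu^{\pm1}g_R\ \text{ across }I,\qquad g_{R'}=g_R\,\mu^{\pm1}\ \text{ across }J.
\end{equation}

\begin{lem}\label{l:tietze}
The relations at the erased crossings can be used to eliminate generators. This leaves $\mu$, one generator for each bounded region of $G$, and one relation for each vertex of $G$.
\end{lem}

\begin{proof}
Work along $I$ and then along $J$. The relation at each erased crossing can be replaced by \eqref{e:IJ} for the side that follows it, where a crossing of $I$ with $J$ is counted for $I$ only. View these sides and the cut side as edges joining regions of $D$. They connect all the regions of $D$ that lie in one region of $G$. By Euler's formula, their number is the number of regions of $D$ minus the number of regions of $G$. So they form a forest, and we eliminate one leaf at a time.
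\end{proof}

Write $\n(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\N=\{\n(s):s\in\C\}$. Conjugate a parabolic representation so that $\rho(\mu)=\n(1)$, and write $g_R$ also for $\rho(g_R)$. By \eqref{e:IJ}, the entry
$$w_R=(g_R)_{21}$$
depends only on the region of $G$ that contains $R$, and it is $0$ on the unbounded region. We call $\rho$ \emph{$D$-essential} if $w_R\neq0$ for every bounded region of $G$, and $w_R\ne w_{R'}$ whenever $R$ and $R'$ share a side of $G$. These entries are a special case of Cho's region parameters \cite{Cho2}.

Every matrix of trace $2$ other than $1$ has the form $T_v=1+v\det(v,\cdot)$ with $0\neq v\in\C^2$. If $g'=T_vg$, then for all $p,u\in\C^2$,
\begin{equation}\label{e:jump}
\det(p,g'u)-\det(p,gu)=\det(p,v)\det(v,gu).
\end{equation}

\section{Potential functions}\label{s:pot}
\subsection{The function $V$}

Give each inner side a variable $z_e$, and put $z_e=1$ on the outer sides. Yokota's function is
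$$V(\mathbf z)=\sum_{q\in Q}\sigma_q\Big(\li(t_q)-\frac{\pi^2}6\Big),\qquad t_q=\frac{z_{u(q)}}{z_{o(q)}}.$$
A solution is \emph{essential} if all $z_e\neq0$ and all $t_q\neq1$. The vector of logarithmic derivatives of $V$ is $-M^T\sigma\log(1-t)$. By Lemma \ref{l:exact}, $\mathbf z$ is an essential solution if and only if there are nonzero numbers $\kappa_x$ and $w_R$ with
\begin{equation}\label{e:corner}
\frac{z_{u(q)}}{z_{o(q)}}=1-\kappa_{x(q)}w_{R(q)}\qquad(q\in Q),
\end{equation}
where $w_{R_1}=1$ and $\kappa_x=1/w_j$ at the trivalent vertices. These numbers are unique.

\subsection{The function $W$}

Give each bounded region a variable $w_R$, and put $w=0$ on the unbounded region. The function of Cho and Murakami is $W=\sum_x\sigma_xP(w_j,w_k,w_l,w_m)$, summed over the vertices of $G$, where
$$P=\li\Big(\frac{w_m}{w_j}\Big)+\li\Big(\frac{w_k}{w_j}\Big)-\li\Big(\frac{w_l}{w_m}\Big)-\li\Big(\frac{w_l}{w_k}\Big)+\li\Big(\frac{w_jw_l}{w_kw_m}\Big)-\frac{\pi^2}6+\log\frac{w_m}{w_j}\log\frac{w_k}{w_j}.$$
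The function $P$ is symmetric in $w_k$ and $w_m$. At $x_I$ it reduces to $\li(w_m/w_j)-\li(w_l/w_j)$, and similarly at $x_J$. Since $W$ is homogeneous of degree $0$, we consider $\mathbf w$ up to scale, and $H_W$ is taken in the variables indexed by $\mathcal R$. A solution is \emph{essential} if $w_R\ne0$ on the bounded regions, the values on adjacent regions differ, and all $\Delta_x\neq0$.

A change of branch or of labeling adds a term $2\pi i\sum n_R\log w_R+4\pi^2n$ to $W$, with integer coefficients \cite[Lemma 3.1]{CM}. So the value of $W_0$ at a solution is well defined modulo $4\pi^2$. The same holds for $V_0$.

With $\kappa_x$ as in \eqref{e:kappa}, put $t_q(\mathbf w)=1-\kappa_xw_q$. Then
\begin{equation}\label{e:tj}
t_j(\mathbf w)=-\frac{(w_j-w_k)(w_j-w_m)}{\Delta_x}.
\end{equation}
The other corners follow by relabeling, and $t_jt_l=t_kt_m$. At a trivalent vertex, $\kappa_x=1/w_j$. Differentiation gives
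$$\exp\Big(w_q\frac{\partial(\sigma_xP)}{\partial w_q}\Big)=t_q(\mathbf w)^{\sigma_q}\qquad(q\in Q),$$
and the derivative at a flat corner follows by homogeneity. Hence $\mathcal H_2$ says that $(t_q(\mathbf w))\in(\C^*)^Q$ lies in the kernel of $M'^T\sigma$. By Lemma \ref{l:exact}, this holds if and only if \eqref{e:corner} holds for some $\mathbf z\in(\C^*)^{\mathcal E}$. This $\mathbf z$ is unique, and we denote it by $\mathbf z(\mathbf w)$.

\subsection{Comparison of the two functions}

\begin{proof}[Proof of Lemma \ref{l:zw}]
The first two assertions follow from the two descriptions of \eqref{e:corner}. Now let $L$ be a knot and $\mathbf z$ an essential solution, and take $\kappa_x,w_R$ from \eqref{e:corner}. At a four-valent vertex,
$$\kappa_x(w_j-w_m)=\frac{z_d-z_b}{z_a},\qquad\kappa_x(w_k-w_l)=\frac{z_d-z_b}{z_c}.$$
So $w$ changes across $a$ if and only if it changes across $c$. The same holds for $b$ and $d$. At a trivalent vertex, $w$ changes across both sides of the flat corner, because $t_q\ne0$. The sides of $G$ form a single path that goes straight through the vertices, and $w$ changes across the outer sides. Hence it changes across every side.

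This gives $\Delta_x\neq0$ at the trivalent vertices. At a four-valent vertex, $t_jt_l=t_kt_m$ gives $\kappa_x\Delta_x=w_j+w_l-w_k-w_m$. Hence $t_j\Delta_x=-(w_j-w_k)(w_j-w_m)\neq0$. So $\kappa_x$ is given by \eqref{e:kappa}, and $\mathbf w$ is an unpinched essential solution with $\mathbf z(\mathbf w)=\mathbf z$.
\end{proof}

The congruence in the next lemma is that of \cite{CM}. We give a proof that also compares the Hessians.

\begin{lem}\label{l:compare}
If $\mathbf w$ is an unpinched essential solution and $\mathbf z=\mathbf z(\mathbf w)$, then $V_0(\mathbf z)\equiv W_0(\mathbf w)\pmod{4\pi^2}$ and
\begin{equation}\label{e:hess}
\det H_V\prod_{q\in Q}\frac{1-t_q}{t_q}=\pm\det H_W\prod_{x\in\mathcal X_4}\frac{\kappa_x^2\Delta_x}{t_kt_m}.
\end{equation}
\end{lem}

\begin{proof}
Let $U=-\sum_{q\in Q}\sigma_q\li(\kappa_{x(q)}w_{R(q)})$. Its variables are the $\kappa_x$ for $x\in\mathcal X_4$ and the $w_R$ for $R\in\mathcal R$; at the trivalent vertices we put $\kappa_x=1/w_j$. At those vertices the terms of $U$ and $W$ coincide. At a four-valent vertex, with $\kappa$ given by \eqref{e:kappa}, we claim that
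$$P=-\li(\kappa w_j)+\li(\kappa w_k)-\li(\kappa w_l)+\li(\kappa w_m).$$
Near $(w_j,w_k,w_l,w_m)=(1,\frac12,0,\frac12)$, take principal branches. The right side is stationary in $\kappa$, since $t_jt_l=t_kt_m$. So both sides have logarithmic derivatives $\pm\log t_q$, and both vanish at this point. The identity and the stationarity extend by analytic continuation, also within the locus $w_l=0$.

Thus, for suitable branches, $W$ is obtained from $U$ by eliminating the $\kappa_x$ at a critical point. Hence $U_0=W_0$. Since $(\kappa_x\partial/\partial\kappa_x)^2U=\pm\kappa_x^2\Delta_x/(t_kt_m)$, taking a Schur complement shows that $\pm\det H_U$ is the right side of \eqref{e:hess}.

Put $\bar t_q=1-t_q$, $A=M\log\mathbf z$ and $B=M'(\log\kappa,\log\mathbf w)$. Then $A_q\equiv\log t_q$ and $B_q\equiv\log\bar t_q$ modulo $2\pi i$. Euler's identity $\li(t)+\li(\bar t)=\pi^2/6-\log t\log\bar t$ gives
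$$V_0-U_0\equiv\sum_q\sigma_qA_qB_q-\sum_q\sigma_q(A_q-\log t_q)(B_q-\log\bar t_q)\equiv0\pmod{4\pi^2},$$
because $M^T\sigma M'=0$. Finally,
$$H_V=M^T{\rm diag}(\sigma_qt_q/\bar t_q)M,\qquad H_U=-M'^T{\rm diag}(\sigma_q\bar t_q/t_q)M'.$$
By Lemma \ref{l:exact}, complementary maximal minors of $M$ and $M'$ agree up to sign. The Cauchy--Binet formula then gives $\det H_V=\pm\det H_U\prod_qt_q/\bar t_q$.
\end{proof}

\section{Representations and solutions}\label{s:geo}

A matrix $g\in\SL$ with $w=g_{21}\ne0$ can be written uniquely as
$$g=\n(r)\begin{pmatrix}0&-1/w\\w&0\end{pmatrix}\n(s).$$
Consider a side with matrices $g$ and $g'$ on its two regions, and suppose $w\ne w'$. Put
$$\theta=\tr(g'g^{-1})-2,\qquad z=\frac{(g'g^{-1})_{21}}{w'-w}.$$
If $ww'\neq0$, put $\xi=r'-r$ and $\zeta=(r'+s')-(r+s)$. Then
\begin{equation}\label{e:side}
\theta=\frac{(w'-w)^2}{ww'}+ww'\xi(\xi-\zeta),\quad(g'g^{-1})_{21}=ww'(\xi-\zeta),\quad(g^{-1}g')_{21}=-ww'\xi.
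\end{equation}
So near $\theta=0$ we may use $(z,\theta)$ as coordinates in place of $(\xi,\zeta)$.

If $g$ is upper triangular with $g_{11}=\lambda$, then $z=1/\lambda$. For an outer side we have $g=\n(\beta)$. In that case $z=1$, and we put $\zeta=r'+s'-\beta$, so that $\theta=w'\zeta-2$. In all these cases,
\begin{equation}\label{e:dual}
\theta=0\ \Longrightarrow\ z\neq0\ \text{ and }\ (g^{-1}g')_{21}=(w'-w)/z.
\end{equation}
All these quantities are invariant under $\N\times\N$, acting by left and right multiplication. So they are constant along a side of $G$, even where $I$ or $J$ crosses it.

Let $\mathcal Y$ be the space with coordinates $w_R$ for the bounded regions, $\xi_e$ for the inner sides, and $\zeta_e$ for all sides. We regard $\xi$ and $\zeta$ as $1$-cochains on the cell decomposition dual to $G$. Thus $\delta\zeta(x)$ is the signed sum of $\zeta$ around the vertex $x$.

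Let $Y_x$ be the analogous space for the corners and ends of sides at a single vertex $x$. Let $C_x$ be the space of quadruples $(g_j,g_k,g_l,g_m)$ modulo $\N\times\N$, subject to
$$g_l\in\N\ \text{ if $x$ is outer},\qquad g_k=\n(\alpha)g_j\ \text{ at }x_I,\qquad g_m=g_j\n(\alpha)\ \text{ at }x_J,$$
where $\alpha$ is free and the bounded corners have $w\neq0$. Then $C_x$ is the subspace of $Y_x$ defined by those of the following \emph{closing conditions} that apply to $x$:
\begin{equation}\label{e:close}
\begin{gathered}
\delta\zeta(x)=0\ \text{ if }x\in\mathcal X_4,\qquad\delta\xi(x)=0\ \text{ if $x\ne x_I$ is inner},\\
\delta\xi(x_I)=\delta\zeta(x_I)\ \text{ if $x_I$ is inner}.
\end{gathered}
\end{equation}
Let $\widetilde S_x\subset C_x$ be the locus where \eqref{e:dehn} holds. Let $S_x\subset\widetilde S_x$ be the locus where, in addition, every $\theta_e$ vanishes.

\begin{lem}\label{l:local}
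Where adjacent values of $w$ differ, $S_x$ is the subset of $Y_x$ given by $\Delta_x\ne0$, $\theta_e=0$ for all sides at $x$, and \eqref{e:corner} for the corners of $Q$ at $x$. On $S_x$ we have
\begin{equation}\label{e:alpha}
\alpha=\frac{w_m-w_l}{w_j^2z_d}\ \text{ at }x_I,\qquad\alpha=\frac{(w_k-w_l)z_c}{w_j^2}\ \text{ at }x_J.
\end{equation}
At a four-valent vertex, $\kappa_x=0$ if and only if the crossing is pinched.
\end{lem}

\begin{proof}
Let $p=(1,0)^T$. Given \eqref{e:dehn}, the Pl\"ucker relation for the vectors $p$, $g_jp$, $g_jg_m^{-1}p$, $g_kp$ reads
\begin{equation}\label{e:pl}
\Delta_x=-(g_mg_j^{-1})_{21}\,(g_j^{-1}g_k)_{21}.
\end{equation}
If $j$ is not flat, \eqref{e:dual} turns this into $\Delta_x=-(w_m-w_j)(w_k-w_j)z_a/z_b$. So $\Delta_x\ne0$, and $z_b/z_a=t_j(\mathbf w)$ by \eqref{e:tj}. Relabeling gives \eqref{e:corner} at every corner that is not flat. At $x_I$ the second factor of \eqref{e:pl} is $-\alpha w_j^2$, and at $x_J$ the first factor is. This gives \eqref{e:alpha}.

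Conversely, let a point of $Y_x$ satisfy the stated equations. The values $w_j,w_k,w_m,z_a,z_b$, together with $\theta_a=\theta_b=0$, determine $(g_j,g_k,g_m)$ modulo $\N\times\N$. At a trivalent vertex we use $\alpha$ from \eqref{e:alpha} in place of the missing side. Define $g_l$ by \eqref{e:dehn}; then $\theta_c=\theta_d=0$. By \eqref{e:pl}, $(g_l)_{21}$ is the given $w_l$. By the first paragraph, $z_c$ and $z_d$ take the given values. If $x$ is outer, then $w_l=0$ and $z_c=1$, so $g_l\in\N$.

For the last assertion, write $g_m=T_vg_j$ and $g_k=T_{v'}g_j$. Then $g_l-g_m-g_k+g_j=(T_v-1)(T_{v'}-1)g_j$, so
$$w_j+w_l-w_k-w_m=\det(p,v)\det(v,v')\det(v',g_jp).$$
The first and last factors are nonzero by \eqref{e:jump}.
\end{proof}

Now send $\mu$ to $\n(\alpha)$, and send the generator of each bounded region $R$ of $G$ to the matrix with coordinates $(r_R,w_R,s_R)$. The resulting $(\xi,\zeta)$ is a linear function of $(r,s,\alpha)$ with integer coefficients.

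\begin{lem}\label{l:global}
Over $\Z$, the kernel of $(r,s,\alpha)\mapsto(\xi,\zeta)$ is spanned by the vector $(r,s,\alpha)=(1,-1,0)$, which represents conjugation by $\N$. The image is the set defined by \eqref{e:close}. The linear forms in \eqref{e:close} can be given arbitrary integer values.
\end{lem}

\begin{proof}
We have $\xi=\delta r+\alpha\xi^0$ and $\zeta=\delta(r+s)+\alpha\zeta^0$, with $r+s=0$ on the unbounded region. The integral pair $(\xi^0,\zeta^0)$ satisfies \eqref{e:close}, and $\delta\zeta^0(x_I)=\pm1$. After subtracting a multiple of it, we may restrict to $\alpha=0$ and $\delta\zeta(x_I)=0$. The conditions then say that $\zeta$ is a cocycle on the dual sphere with the $2$-cell of $x_J$ removed, and that $\xi$ is a cocycle on the subcomplex formed by the bounded regions, inner sides and inner vertices. Both complexes are contractible, and the three assertions follow.
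\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bij}]
A $D$-essential representation gives a point of every $S_x$. By Lemma \ref{l:local} it satisfies \eqref{e:corner}, so $\mathbf w$ is an essential solution.

Conversely, let $\mathbf w$ be an essential solution. The values $\mathbf w$, $\mathbf z(\mathbf w)$ and $\theta=0$ define a point of $\mathcal Y$, which lies in every $S_x$ by Lemma \ref{l:local}. By Lemma \ref{l:global} it comes from matrices that are unique up to conjugation by $\N$. They satisfy \eqref{e:dehn} at every vertex, so they define a representation by Lemma \ref{l:tietze}. We have $\alpha\ne0$ by \eqref{e:alpha}. Every meridian has trace $2$, and it differs from $1$ because $w$ changes across its side. The only eigenline of $\n(\alpha)$ is moved by $g_{R_1}$, so the representation is irreducible. Finally, conjugation by diagonal matrices rescales $\mathbf w$ and lets us take $\alpha=1$.
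\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}
\subsection{The complex volume}

We use the following result of Cho (\cite[Theorem 1.2]{Cho1} and \cite[Theorem 1.1 and Section 2.3]{Cho2}). Let $\widehat W=\sum\sigma_xP$, summed over all crossings of the closed diagram, with a variable for every region of $D$. For $p,u\in\C^2$ put $\hat w_R=\det(p,g_Ru)$. If these numbers are nonzero and change across every side, then $\hat{\mathbf w}$ is a solution for $\widehat W$, and
$$\widehat W_0(\hat{\mathbf w})\equiv i(\vol(\rho)+i\,\cs(\rho))\pmod{\pi^2}.$$
By \eqref{e:jump}, the condition on $\hat{\mathbf w}$ is Cho's genericity condition on $p$ and the region colors $g_Ru$.

Take $p=(1,\epsilon)^T$ and $u=(1,-\epsilon)^T$. Then $\hat w_R\to w_R$ as $\epsilon\to0$. In the unbounded region of $G$ we have $g_R=\n(k)$ for an integer $k$, so $\hat w_R=-2\epsilon+k\epsilon^2$. By \eqref{e:jump}, Cho's condition holds for small $\epsilon>0$. For two regions of $D$ in the same region of $G$, the ratio of the values is $1+O(\epsilon)$.

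Choose branches that are continuous in $\epsilon>0$. Take principal branches for arguments tending to $0$ or $1$, and a common branch for arguments with the same limit. For a region $R$ of $G$, let $\partial_R$ be the sum of $\hat w_{R'}\partial/\partial\hat w_{R'}$ over the regions $R'\subset R$ of $D$. We claim that
\begin{equation}\label{e:lim}
\widehat W\to W,\qquad\partial_R\widehat W\to w_R\frac{\partial W}{\partial w_R}\quad\text{for bounded }R.
\end{equation}

At a four-valent vertex of $G$ this is continuity. At any other crossing we may assume, by the symmetry of $P$, that $j$ and $k$ lie in the same region of $G$. We may also assume that this region is bounded, unless all four corners are unbounded. With $\eta=\hat w_k/\hat w_j=1+O(\epsilon)$,
\begin{align*}
P={}&\Big[\li\Big(\frac{\hat w_l}{\eta\hat w_m}\Big)-\li\Big(\frac{\hat w_l}{\hat w_m}\Big)\Big]+\Big[\li(\eta)-\frac{\pi^2}6+\log\eta\,\log\frac{\hat w_m}{\hat w_j}\Big]\\
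&+\Big[\li\Big(\frac{\hat w_m}{\hat w_j}\Big)-\li\Big(\frac{\hat w_l}{\eta\hat w_j}\Big)\Big].
\end{align*}
Every argument of $\li$ has a finite limit. If the limit is $1$, the argument is a ratio within one region of $G$, and so it is killed by every $\partial_R$. Since $\log(\hat w_m/\hat w_j)=O(|\log\epsilon|)$, the first two brackets and their $\partial_R$-derivatives tend to $0$. At a trivalent vertex, the third bracket and its derivatives tend to the corresponding term of $W$ and its derivatives. At an erased crossing they tend to $0$, because $l$ and $m$ lie in the same region of $G$. This proves \eqref{e:lim}.

The logarithmic derivatives of $\widehat W$ lie in $2\pi i\Z$, so they are constant in $\epsilon$. Both $\widehat W$ and $W$ are homogeneous of degree $0$, so \eqref{e:lim} forces $\partial_R\widehat W=0$ for the unbounded region. The divergent logarithms in $\widehat W_0$ therefore cancel, and $\widehat W_0(\hat{\mathbf w})\to W_0(\mathbf w)$. This proves the congruence in part 1.

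\subsection{The torsion}\label{s:tor}

Let $X$ be the link exterior. Let $L_1,\dots,L_\ell$ be the components of $L$, with meridians $\mu_1=\mu,\mu_2,\dots,\mu_\ell$. Let $\g\to C^1\xrightarrow{\delta}C^2$ be the cochain complex of the presentation in Lemma \ref{l:tietze}, with coefficients in $\g=\mathfrak{sl}_2(\C)$ twisted by $\rho$. Here $C^1$ is the tangent space to the product of one copy of $\SL$ for each generator, $C^2=\bigoplus_x\g$, and $\delta$ is the derivative of the relators. Volume forms come from the Haar form
$$\frac{dg_{11}\,dg_{12}\,dg_{21}}{g_{11}}=\pm w\,dw\,dr\,ds.$$
From here on we ignore the signs of volume forms and determinants.

Let $\psi_i:C^1/\g\to\C$ be the derivative of $\tr\rho(\mu_i)$. Let $\phi_i:C^2\to\C$ be evaluation on the $i$-th boundary torus, paired with $\rho(\mu_i)-1$ by the trace form. The $\phi_i$ vanish on the image of $\delta$. They are independent, since $H^3(X,\partial X;\g)=0$ for irreducible $\rho$. We put
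$$\tau(\rho)=\det\big((\delta,\psi):C^1/\g\longrightarrow\ker\phi\oplus\C^\ell\big).$$
This is nonzero exactly when $\rho$ is regular with respect to the meridians, and then it is the torsion of \cite{Po}. For the figure-eight knot its value is $\pm\sqrt{-3}/2$.

The $i$-th torus is a union of annuli, one for each passage of $L_i$ through a crossing, and each annulus covers the $2$-cell of that crossing once. If the meridians before and after a passage satisfy $m'=(1+\varepsilon)m$ to first order, then $\tr m'-\tr m=\tr(\varepsilon(m-1))$. Hence
\begin{equation}\label{e:phi}
\phi_i=\sum_{\text{passages of }L_i}(d\theta_{\rm out}-d\theta_{\rm in}).
\end{equation}

We compute $\tau$ in four steps. We use the fact that the determinant of a block triangular map is the product of the determinants of its diagonal blocks.

\medskip\noindent\emph{Step 1. Removing conjugation.}
At $\rho(\mu)=\n(1)$ we have $\psi_1=d\mu_{21}$. Conjugation by $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ changes $\mu_{11}$ at rate $\pm1$. Conjugation by ${\rm diag}(1,-1)$ fixes $\mu_{11}$ and changes $\log w_{R_1}$ at rate $\pm2$. Conjugation by $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ fixes both and changes $r_{R_1}$ at rate $\pm1$. So $\ker\psi_1\subset C^1/\g$ is identified with the tangent space $A_1$ of the slice on which $\mu\in\N$ and $w_{R_1},r_{R_1}$ are fixed. We obtain
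$$2\tau=\det\big(A_1\to\ker\phi\oplus\C^{\ell-1}\big),$$
where $A_1$ has the volume form $w_{R_1}^2\,d\alpha\,ds_{R_1}\prod_{R\in\mathcal R}w_R\,dw_R\,dr_R\,ds_R$.

\medskip\noindent\emph{Step 2. Passing to side coordinates.}
Let $A_2$ be the tangent space of $\mathcal Y$ with $w_{R_1}$ fixed, with the form $w_{R_1}^2\prod_{\mathcal R}w_R\,dw_R\prod d\xi\prod d\zeta$. Let $E_x=TY_x/T\widetilde S_x$. The derivative of the relator identifies $TC_x/T\widetilde S_x$ with $\g$, and the forms \eqref{e:close} are coordinates on $TY_x/TC_x$. Together they give $E_x$ a volume form.

The natural map $A_2\to\bigoplus E_x$ extends $\delta:A_1\to\bigoplus\g$. By Lemma \ref{l:global}, the induced map on the quotients has determinant $\pm1$.

The forms $d\theta_a-d\theta_c$ and $d\theta_b-d\theta_d$ are defined on $E_x$, where we take $\theta=0$ on $I$ and $J$. So \eqref{e:phi} extends $\phi$ to $\bigoplus E_x$, and the extension vanishes on the image of $A_2$. For $i\ge2$, extend $\psi_i$ as $d\theta_e$ for a side $e$ of $L_i$. Then $2\tau$ is the determinant of $A_2\to\ker\phi\oplus\C^{\ell-1}$.

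\medskip\noindent\emph{Step 3. Removing the traces.}
Let $A_3\subset A_2$ be the subspace where all $d\theta_e$ vanish. Let $E'_x\subset E_x$ be the subspace where the two differences vanish. On the quotients, our map sends $(d\theta_e)_e$ to its differences along $L$ and to one value on each $L_i$ with $i\geq2$. The sides of $L_1$ form a path, with value $0$ beyond both ends, and the sides of every other component form a cycle. In each case $\ker\phi_i$ says that the differences sum to $0$. So this map has determinant $\pm1$, and
$$2\tau=\det\Big(A_3\to\bigoplus_xE'_x\Big).$$

By \eqref{e:side}, modulo the $dw$'s we have $d\xi\,d\zeta=d\log z\,d\theta/(ww')$ on an inner side, and $d\zeta=d\theta/w'$ on an outer side. Let $\deg R$ be the number of corners of $R$ in $G$. Then the form on $A_3$ is
\begin{equation}\label{e:A3}
\prod_Rw_R^{2-\deg R}\cdot\prod_{\mathcal R}d\log w_R\prod_{\mathcal E}d\log z_e.
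\end{equation}
In the same way, the form $\prod w_q\,dw_q\prod d\xi\prod d\zeta$ on $Y_x$ equals $\prod d\log w_q\prod d\log z_e\prod d\theta_e$, because every corner has two sides.

The traces $\theta_a,\theta_b$ (only one of them at a trivalent vertex) are independent on $\widetilde S_x$. So $E_x'$ is the normal space of $S_x$ in $\{\theta=0\}\subset Y_x$. Its volume form is $\prod d\log w_q\prod d\log z_e$ divided by a form $\Omega_x$ on $S_x$, which we now compute.

\medskip\noindent\emph{Step 4. The local forms.}
Let $x$ be inner and four-valent. Solving \eqref{e:dehn} for $g_l$, we see that the form on $\widetilde S_x$ is the Haar form of $(g_j,g_k,g_m)$ modulo $\N\times\N$. Dividing by $d\theta_a\,d\theta_b$ gives
$$\Omega_x=\frac{dw_j\,dw_k\,dw_m\,d\log z_a\,d\log z_b}{w_j}=\frac{dw_j\,dw_k\,dw_l\,dw_m\,d\log z_a}{\Delta_x},$$
since $\partial\log t_j/\partial w_l=-w_j/\Delta_x$ by \eqref{e:tj}.

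If $x_I$ is inner, the free data are $(g_j,g_m,\alpha)$. By \eqref{e:alpha},
$$\Omega_{x_I}=dw_j\,dw_m\,d\log z_a\,d\alpha=\frac{dw_j\,dw_l\,dw_m\,d\log z_a}{w_j^2z_d}.$$
Likewise $\Omega_{x_J}=z_cw_j^{-2}\,dw_j\,dw_k\,dw_l\,d\log z_b$ if $x_J$ is inner. In these three formulas the last factor may be replaced by $d\log z_c$, because the ratios of the $z$'s are functions of $\mathbf w$.

At an outer vertex we impose the further condition $g_l\in\N$. Along $\N$ the Haar form is $d\beta\,dw_l\,d\log\lambda$, where $\lambda=(g_l)_{11}$, and $\lambda=1/z_c$ when $w_l=0$. So $\Omega_x$ is obtained from the formulas above by deleting $dw_l\,d\log z_c$.

Put $\Delta'_x=\Delta_x$ for $x\in\mathcal X_4$, $\Delta'_{x_I}=w_I^2z_I$ and $\Delta'_{x_J}=w_J^2/z_J$. By Lemma \ref{l:local}, $S_x$ is cut out by the functions
$$f_q=\log z_{u(q)}-\log z_{o(q)}-\log t_q(\mathbf w)\qquad(q\in Q\text{ at }x).$$
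At a four-valent vertex we omit one of them, since $\sum\sigma_q\,df_q=0$ there. These equations express the $\log z_e$ unimodularly in terms of $\mathbf w$ and $\log z_c$. So the formulas for $\Omega_x$ say that the volume form on $E'_x$ is
$$\frac{\Delta'_x}{\prod_qw_q}\bigwedge_qdf_q,$$
where the product in the denominator runs over the bounded corners of $G$ at $x$. Together with \eqref{e:A3}, this gives
$$2\tau=\frac{\prod_x\Delta'_x}{\prod_Rw_R^2}\;\det\frac{\partial(f_q)}{\partial(\log\mathbf z,\log\mathbf w)}.$$

It remains to identify the last determinant. Let $\Lambda\subset\Z^Q$ be the lattice defined by $\sum_{q\text{ at }x}\sigma_qT_q=0$ for all $x\in\mathcal X_4$. By Lemma \ref{l:exact}, the sequence $0\to\Z^{\mathcal E}\xrightarrow{M}\Lambda\to\Z^{\mathcal R}\to0$ is exact. The form $df=M\,d\log\mathbf z-d\log t(\mathbf w)$ takes values in $\Lambda\otimes\C$, and its image in $\C^{\mathcal R}$ is $-H_W\,d\log\mathbf w$. So the determinant is $\pm\det H_W$. This proves \eqref{e:torW}.

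\medskip
For part 2, the congruence is in Lemma \ref{l:compare}. To obtain \eqref{e:torV}, substitute \eqref{e:hess} into \eqref{e:torW}. At a four-valent vertex, $t_jt_kt_lt_m=(t_kt_m)^2$, so the factors $t_q$ contribute $1/(t_kt_m)=z_az_c/(z_bz_d)$. At $x_I$ they contribute $z_I/(t_lt_m)=z_az_c/z_d$, and at $x_J$ they contribute $1/(z_Jt_kt_l)=z_c/(z_bz_d)$. The product of these contributions is $\prod z_e^{\nu_e}$. Finally, $w_I=1/\kappa_{x_I}$ and $w_J=1/\kappa_{x_J}$. \qed

\section{Proof of Theorem \ref{t:exist}}\label{s:exist}

Let $\mathcal F$ be the given finite set. Every assertion below is meant for all $\rho\in\mathcal F$ at once. Until the last step we work with closed diagrams. Multiplying all the $g_R$ on the right by one matrix lets us make any chosen region have matrix $1$.

The \emph{color} of a side is the vector $v$ with $g_{R'}g_R^{-1}=T_v^{\pm1}$; it is defined up to a power of $\sqrt{-1}$. When a strand passes under a strand of color $u$, its color is multiplied by $T_u^{\pm1}$. The \emph{size} of a crossing is $|\det(v,v')|$, where $v$ is the over color and $v'$ is either under color. A crossing is pinched exactly when its size is $0$.

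For a single representation, pinched crossings can be removed by Hang's theorem \cite{Ha}. Like his proof, the next one passes a third strand through the crossing.

\begin{lem}\label{l:unpinch}
There is a diagram of $L$ with no pinched crossing and with a crossing of size greater than $2$.
\end{lem}

\begin{proof}
Fix a meridian $\mu$. For each $\rho$, the stabilizer of the eigenline of $\rho(\mu)$ has infinite index. Indeed, its orbit contains a second line, and the images of that line under the powers of $\rho(\mu)$ are distinct. A group is not a finite union of subgroups of infinite index \cite{Ne}, so some element $\gamma$ lies in none of these stabilizers. Represent $\gamma$ by an embedded arc with ends on $L$, and isotope until the arc is short and vertical. A generic projection then has a crossing $x_0$ that is not pinched for any $\rho$.

Let $v,v'$ be the colors of two adjacent sides at $x_0$. Push a thin finger out of the first side and wind it $n$ times around the second. The new crossings have the same size as $x_0$, and the tip of the finger has color
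$$v_n=v\pm n\det(v',v)\,v'.$$
For $u\neq0$, the function $n\mapsto\det(u,v_n)$ is affine and not identically zero. It is constant only if $u$ is parallel to $v'$.

Let $y$ be a crossing that is pinched for some $\rho$, with over color $u$. Lead the finger to $y$ along a fixed path, passing over every side on the way. Then push its tip between the two strands of $y$, so that $y$ lies inside the finger. The new crossings on this journey have sizes $|\det(u'',v_n)|$ for finitely many fixed colors $u''$. If $u'$ is the under color at the corner where the finger arrives, the size of $y$ becomes
$$|\det(u,u')\pm\det(u,v_n)\det(v_n,u')|.$$
The polynomial inside is not identically zero. If $\det(u,u')=0$, it is a product of nonzero polynomials. Otherwise one of the two factors is nonconstant. All other old crossings keep their sizes. So for large $n$ we have removed one pinched crossing and created none, and we can repeat.

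Finally, wind one more finger and push it over the first side. This creates crossings of size $n|\det(v,v')|^2$, which exceeds $2$ for large $n$.
\end{proof}

Consider a \emph{twist}, that is, an alternating row of crossings between two strands. Let the region above the row have matrix $1$ and the region below it have matrix $h$. For one of the two handednesses, \eqref{e:dehn} says that the successive regions between the strands have matrices $g_0,g_1,\dots$ with $g_{i+1}g_i=h$. For the other handedness, this holds when the row is read backwards. Extend the sequence to all $i\in\Z$. Then $g_{i+2}=hg_ih^{-1}$, so we can write $g_i=T_{v_i}$ with $v_{i+2}=hv_i$. The upper side of region $i$ has color $v_i$, and the lower side has color $v_{i+1}$.

\begin{lem}\label{l:twist}
Suppose $\chi=|\det(v_0,v_1)|>2$, and let $\Gamma=\langle g_0,g_1\rangle$.
\begin{enumerate}
\item For all $i$, $|\det(v_i,v_{i+1})|=\chi$ and $|\det(v_i,v_{i+2})|=\chi^2$. No two of the $v_i$ are parallel.
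\item No vector of $\Gamma v_0$ is parallel to a vector of $\Gamma v_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $v_{i+1}=g_iv_{i-1}=v_{i-1}+\det(v_i,v_{i-1})v_i$, which gives the two equalities. The numbers $d_n=|\det(v_i,v_{i+n})|$ satisfy $d_0=0$, $d_1=\chi$ and $d_{n+1}\geq\chi d_n-d_{n-1}$. So they increase strictly.

For part 2, use coordinates in the basis $v_0,v_1$. Start from $v_1=(0,1)$ and apply nonzero powers of $g_0$ and $g_1$ alternately. Since $\chi>2$, each step changes only the coordinate of smaller modulus, and makes it the larger one. So the second coordinate never vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Start from the diagram of Lemma \ref{l:unpinch}. We modify it twice and then cut it.

\medskip\noindent\emph{A region with a matrix of its own.}
Take two adjacent sides at the crossing of size $\chi>2$. Insert between them a twist of $n$ crossings followed by its inverse. The regions of this row have matrices $g_0,\dots,g_n,\dots,g_0$, and all the new crossings have size $\chi$. Let $R_0$ be the middle region, with matrix $g_n$. By Lemma \ref{l:twist}, the $g_i$ are distinct even up to sign. So for large $n$, no region other than $R_0$ has matrix $\pm g_n$. Fix such an $n$ and multiply all matrices on the right by $g_n^{-1}$. Now $R_0$ has matrix $1$, and no other region has matrix $\pm1$. Call this diagram $D'$.

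Let $B$ be the tangle formed by the two crossings that precede $R_0$ in the row. The four regions around $B$ have, in cyclic order, the matrices
$$1,\qquad f_0=g_n^{-1},\qquad k=g_{n-2}g_n^{-1},\qquad f_0'=g_{n+1}.$$
Define sequences $f_i=T_{u_i}$ and $f'_i=T_{u'_i}$ by $f_{i+1}f_i=f'_{i+1}f'_i=k$, as for a twist. Then $f_1=g_{n-2}$ and $f_1'=g_{n-1}^{-1}$. So, up to powers of $\sqrt{-1}$,
$$(u_0,u_1)=(v_n,v_{n-2}),\qquad(u_0',u_1')=(v_{n+1},v_{n-1}).$$
Both pairs have determinant of modulus $\chi^2>2$. By part 1 of Lemma \ref{l:twist}, the $u_i$ are pairwise non-parallel. Since $k\in\Gamma$, part 2 shows that no $u_i$ is parallel to any $u'_{i'}$.

\medskip\noindent\emph{Two long twists.}
Rotate a ball around $B$ through $2r$ full turns, about the axis that passes through the regions $f_0$ and $f_0'$. This isotopy creates two twists of $4r$ crossings and of opposite handedness, one on each side of $B$. Both lie between $R_0$ and the region $k$. For the appropriate direction of rotation, their regions, read towards $B$, have matrices $f_0,\dots,f_{4r}$ and $f'_0,\dots,f'_{4r}$. The matrices at the corners of $B$ are conjugated by $k^{2r}$, and all other matrices are unchanged. No crossing is pinched.

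\medskip\noindent\emph{The cut.}
Let $D$ be this diagram, cut at the upper side of region $2r$ of the first twist. The twist is alternating. So $I\cup J$ consists of the cut side and the lower sides of the regions $2r\pm1$.

The graph $G$ is connected, because the other strand of the twist joins $x_I$ to $x_J$. Its unbounded region is the union of $R_0$ and region $2r$, and it contains neither flat corner. No vertex has two corners in $R_0$. Such corners would be opposite, and $g_j=g_l$ in \eqref{e:dehn} makes the crossing pinched. So $D$ is admissible.

We have $\rho(\mu)=T_p$ with $p=u_{2r}$, and so $w_R=\det(p,g_Rp)$. We check the two kinds of regions and sides.

First take a region of $D'$ other than $R_0$, with matrix $f$. Its value in $D$ is $\det(p',fp')$, where $p'=u_{2r}$ outside $B$ and $p'=u_{-2r}$ inside $B$. By \eqref{e:jump}, the change of $w$ across a side of $D'$ with color $v$ is $\pm\det(p',v)\det(v,fp')$, where $f$ is the matrix of an adjacent region. Since $f\ne\pm1$ away from $R_0$, each of these finitely many expressions vanishes for at most two directions of $p'$. The $u_i$ are pairwise non-parallel, so none of them vanishes when $r$ is large.

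Next take region $i$ of the first twist. Its value is $-\det(p,u_i)^2$, and up to sign this is also the change across its upper side. The change across its lower side is
$$\det(p,u_{i+1})\det(u_{i+1},f_ip)=\det(p,u_{i+1})\det(u_{i-1},p).$$
These vanish only for region $2r$ and for the three sides of $I\cup J$. For the second twist the same formulas hold with $u_i'$ in place of $u_i$, and they never vanish.

So every $\rho\in\mathcal F$ is $D$-essential. Its solution is unpinched by Lemma \ref{l:local}.
\end{proof}

\appendix
\section{Appendix}
\subsection{The $5_2$ knot}

Cut the standard diagram of $5_2$ at a side of a bigon in its twist of three crossings. The graph $G$ has three vertices, and both flat corners lie in one region, which we take as $R_1$. For one of the two mirror images,
$$W=\li\Big(\frac{w_1}{w_2}\Big)+\li\Big(\frac1{w_2}\Big)-\frac{\pi^2}6+\log\frac{w_1}{w_2}\log\frac1{w_2}+2\li(w_1)-\li(w_2).$$
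The essential solutions are $w_1=-y^2$, $w_2=y(1-y)$, where $y^3-y^2+2y-1=0$. We find
$$\det H_W=(1-y)(6y^2-12y+5),\qquad\Delta_x=-w_1,\qquad z_I/z_J=1/y.$$
Formula \eqref{e:torW} gives
$$2\tau=\pm\frac{6y^2-12y+5}{y^5(1-y)}=\pm(3\omega-2),\qquad\omega=1-\frac1y,\quad\omega^3-\omega^2+1=0.$$
This is the known value; see \cite{GZ}.

\subsection{Infinite families of representations}\label{a:fin}

Let $K$ be the connected sum of two knots with parabolic representations $\rho_1,\rho_2$ that send the common meridian to $\n(1)$. Gluing $\rho_1$ to $\n(s)\rho_2\n(-s)$ gives pairwise non-conjugate parabolic representations $\rho_s$ for $s\in\C$. For any admissible diagram $D$ of $K$, the entries $w_R$ of $\rho_s$ are polynomials in $s$. If every $\rho_s$ were $D$-essential, these polynomials would have no zeros on the bounded regions, and so would be constant. This contradicts Proposition \ref{p:bij}. Hence Theorem \ref{t:exist} fails for infinite sets.

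\begin{thebibliography}{99}\small
\bibitem{Cho1} J.~Cho, Optimistic limits of colored Jones polynomials and complex volumes of hyperbolic links, arXiv:1303.3701.
\bibitem{Cho2} J.~Cho, Optimistic limit of the colored Jones polynomial and the existence of a solution, arXiv:1410.0525.
\bibitem{CKK} J.~Cho, H.~Kim and S.~Kim, Optimistic limits of Kashaev invariants and complex volumes of hyperbolic links, arXiv:1301.6219.
\bibitem{CM} J.~Cho and J.~Murakami, Optimistic limits of the colored Jones polynomials, arXiv:1009.3137.
\bibitem{DG} T.~Dimofte and S.~Garoufalidis, The quantum content of the gluing equations, Geom. Topol. 17 (2013).
\bibitem{GMT} S.~Garoufalidis, I.~Moffatt and D.~Thurston, Non-peripheral ideal decompositions of alternating knots, arXiv:1610.09901.
\bibitem{GY} S.~Garoufalidis and S.~Yoon, 1-loop equals torsion for two-bridge knots, arXiv:2411.03801.
\bibitem{GZ} S.~Garoufalidis and D.~Zagier, Knots, perturbative series and quantum modularity, SIGMA 20 (2024).
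\bibitem{Ha} H.~Hang, Every hyperbolic knot has an arc-faithful closed braid diagram, arXiv:2611.13305.
\bibitem{Ka} R.~Kashaev, The hyperbolic volume of knots from the quantum dilogarithm, Lett. Math. Phys. 39 (1997).
\bibitem{KKY} H.~Kim, S.~Kim and S.~Yoon, Octahedral developing of knot complement I: pseudo-hyperbolic structure, Geom. Dedicata 197 (2018).
\bibitem{Mc} C.~McPhail-Snyder, Octahedral coordinates from the Wirtinger presentation, arXiv:2404.19155.
\bibitem{MW} S.~Ming and B.~Wu, Adjoint Reidemeister torsion from hyperbolic gluing equations, arXiv:2609.29299.
\bibitem{Mu} H.~Murakami, Optimistic calculations about the Witten--Reshetikhin--Turaev invariants of closed three-manifolds obtained from the figure-eight knot by integral Dehn surgeries, RIMS K\=oky\=uroku 1172 (2000).
\bibitem{MM} H.~Murakami and J.~Murakami, The colored Jones polynomials and the simplicial volume of a knot, Acta Math. 186 (2001).
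\bibitem{MMOTY} H.~Murakami, J.~Murakami, M.~Okamoto, T.~Takata and Y.~Yokota, Kashaev's conjecture and the Chern--Simons invariants of knots and links, Experiment. Math. 11 (2002).
\bibitem{Ne} B.~H.~Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954).
\bibitem{OT} T.~Ohtsuki and T.~Takata, On the Kashaev invariant and the twisted Reidemeister torsion of two-bridge knots, Geom. Topol. 19 (2015).
\bibitem{Pi} A.~R.~Pierson, The 1-loop and Ohtsuki--Takata invariants for alternating braids, arXiv:2611.26790.
\bibitem{Po} J.~Porti, Torsion de Reidemeister pour les vari\'et\'es hyperboliques, Mem. Amer. Math. Soc. 128 (1997).
\bibitem{SY} M.~Sakuma and Y.~Yokota, An application of non-positively curved cubings of alternating links, Proc. Amer. Math. Soc. 146 (2018).
\bibitem{Yo} Y.~Yokota, On the complex volume of hyperbolic knots, J. Knot Theory Ramifications 20 (2011).
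\bibitem{Zi} C.~Zickert, The volume and Chern--Simons invariant of a representation, Duke Math. J. 150 (2009).
\end{thebibliography}

\end{document}
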